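\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Twisting almost alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K14}
\keywords{Almost alternating link, adequate link, Turaev genus, Kauffman polynomial}

\begin{abstract}
\noindent
Dasbach and Lowrance asked whether an almost alternating link can be
inadequate.  We show that an obstruction to $A$--adequacy in the
Kauffman polynomial survives when crossings of an almost alternating
diagram are replaced by twist regions, and that the same twisting can
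create an obstruction to $B$--adequacy in the HOMFLY polynomial.  This
gives infinitely many inadequate almost alternating links with any
number of components, including infinitely many hyperbolic knots.  In
particular, a knot of Turaev genus one need not be semi-adequate.
\end{abstract}
\maketitle

\section{Introduction}
Almost alternating links \cite{Adams} and semi-adequate links \cite{LT}
are two standard generalizations of alternating links, and they are hard
to tell apart.  In both classes, the Jones polynomial has an extreme
coefficient $\pm1$ \cite{LT, DL1} and is non-trivial \cite{St2, LS}, and
Khovanov homology is $\mathbb Z$ in an extreme quantum grading
\cite{DL2}.

\begin{definition}\label{def}
A link diagram is {\em $A$--adequate} if, at every crossing, the two arcs
of the $A$--smoothing lie on different circles of the all--$A$ state.  A
link is $A$--adequate if it has such a diagram, and {\em $B$--adequate}
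is defined likewise.  A link is
\begin{itemize}
\item {\em semi-adequate} if it is $A$--adequate or $B$--adequate, and
{\em inadequate} otherwise;
\item {\em almost alternating} if it is not alternating, but has a
diagram that one crossing change makes alternating.
\end{itemize}
\end{definition}

Almost alternating links have Turaev genus one \cite{AK}.  The following
partial converse is one reason to compare the two classes.

\begin{prop}[Kim \cite{Kim}]\label{kim}
Every inadequate link of Turaev genus one is almost alternating.
\end{prop}

However, as far as we know, no link satisfying this hypothesis has been
found.  Dasbach and Lowrance \cite{DL2} asked whether there is an
inadequate almost alternating link, and expected that there is.  By
Proposition \ref{kim}, it is equivalent to ask for an inadequate link of
Turaev genus one.  The non-alternating Montesinos links, the most
familiar links of Turaev genus one, are all semi-adequate \cite{LT}.
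Moreover, the extremal properties above cannot detect an example, since
every almost alternating link has them.

In this note, we answer the question.  For every $\mu\geq1$, there are
infinitely many inadequate almost alternating links with $\mu$
components, and for $\mu=1$ they can be taken to be hyperbolic knots
(Theorems \ref{main} and \ref{knots}).

The method comes from Champanerkar and Kofman \cite{CK}.  They replace a
crossing by twists that extend it, and follow the determinant through the
resulting recursion on signed Tait graphs, to show that a
quasi-alternating link stays quasi-alternating.  We apply the same
operation to almost alternating diagrams, and follow one diagonal of the
Kauffman polynomial instead.  This diagonal does not change at all
(Theorem \ref{twist}).  We start from a pretzel link for which it rules
out $A$--adequacy.  Twisting every crossing but one keeps this
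obstruction, and it makes two of Morton's inequalities for the HOMFLY
polynomial sharp, which rules out $B$--adequacy.

Testing semi-adequacy by the outermost diagonal of the Kauffman polynomial
is due to Thistlethwaite \cite{Th2}, and adding Morton's inequalities
\cite{Morton} is a familiar way to bound numbers of crossings.  The role
of single edges of the Seifert graph in Proposition \ref{homfly} goes
back to Murasugi and Przytycki \cite{MP}.  Our diagrams have just one
negative crossing, so our links are almost positive but not positive.
Other links with that property were studied by Stoimenow \cite{St1} and
Buchanan \cite{Buchanan}.

Our smallest knot is given by a diagram with $25$ crossings, and we do
not claim that it is the smallest example.

\begin{question}
What is the least crossing number of an inadequate almost alternating
knot?
\end{question}

\section{Twisting almost alternating links}
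A plane graph $G$ with signed edges is the Tait graph of a link diagram
$D(G)$, which has a shaded region for each vertex and a crossing for each
edge.  We call an edge {\em positive} if the $A$--smoothing of its
crossing deletes the edge, and {\em negative} if the $A$--smoothing
contracts it.  We say that $G$ is {\em almost alternating} if it is
connected and has exactly one negative edge $f$, which is not a loop.

Let $\Lambda_G=\sum u_{rs}\,a^rz^s$ be the regular isotopy Kauffman
polynomial of $D(G)$, and let $c$ be the number of edges of $G$.  We
record the diagonals of $\Lambda_G$ as
$$[\Lambda_G]_k=\sum_r u_{r,\,k-r}\,t^r,\qquad
\phi(G)=[\Lambda_G]_c,\qquad \psi(G)=[\Lambda_G]_{c-2}.$$
A Laurent polynomial in $t$ {\em has a gap} if it has at least two terms,
and the coefficient just below its leading term is zero.  For example,
$t^5+t^2+t$ has a gap.

\begin{theorem}\label{twist}
Let $G$ be almost alternating, and let $e$ be a positive edge that is not
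a loop, not a bridge, and not parallel to $f$.  Let $G^p$ be obtained by
replacing $e$ with $p$ adjacent parallel positive edges.  Then
$\psi(G^p)=\psi(G)$ for all $p\geq1$.  If $\psi(G)$ has a gap and the link
of $D(G^p)$ is non-split, then this link is not $A$--adequate.
\end{theorem}

Before the proof, we recall the facts about link polynomials that we use.
The polynomial $\Lambda$ is $1$ on the round circle, is multiplied by
$a^{\pm1}$ by a positive or negative kink, and satisfies
\begin{equation}\label{skein}
\Lambda_G+\Lambda_{G'}=z\,(\Lambda_{G-e}+\Lambda_{G/e}),
\end{equation}
where $e$ is neither a loop nor a bridge, and $G'$ is $G$ with the sign
of $e$ changed.  A positive pendant edge is a positive kink, and a
positive loop bounding a face is a negative kink.  By the second
Reidemeister move, two edges of opposite signs can both be deleted if
they bound a face, and can both be contracted if they meet at a vertex of
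degree two.  If $D(G)$ represents the oriented link $L$ and has writhe
$w$, then $F_L=a^{-w}\Lambda_G$ is an invariant of $L$.  Let $T(G;x,y)$
denote the Tutte polynomial.

\begin{prop}[Thistlethwaite \cite{Th1, Th2}]\label{this}
Let $G$ be connected, and let $G_-$ be the spanning subgraph formed by its
negative edges.  Then $u_{rs}=0$ unless $|r|+s\leq c$ and $r+s\equiv c
\pmod 2$, and
$$\phi(G)=T(G_-;0,t)\;T(G/G_-;t,0).$$
Moreover, $\phi(G)\neq0$ if and only if $D(G)$ is $A$--adequate.
\end{prop}

If $G$ is almost alternating, then $f$ is a bridge of $G_-$, so
\begin{equation}\label{vanish}
\phi(G)=0.
\end{equation}
If $f$ is not a bridge of $G$, then the same argument applied to the dual
graph and the mirror image shows that $D(G)$ is not $B$--adequate either.

For a graph $H$ without loops, let $\rho$ be its rank, and let $\beta$ be
the first Betti number of the simple graph obtained by identifying
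parallel edges.  The first two coefficients of the chromatic polynomial
give
\begin{equation}\label{tutte}
T(H;t,0)=t^{\rho}+\beta\,t^{\rho-1}+\text{lower terms}.
\end{equation}
If $\beta=0$ then $T(H;t,0)=t^\rho$.  If $H$ has a loop then
$T(H;t,0)=0$.

\begin{lemma}\label{Atest}
Suppose that $G$ is almost alternating and that $D(G)$ represents a
non-split link $L$.  If $\psi(G)$ has a gap, then $L$ is not
$A$--adequate.
\end{lemma}
\begin{proof}
Suppose that $D(H)$ is an $A$--adequate diagram of $L$.  It is connected,
since $L$ is non-split.  Consider the terms $a^rz^s$ of $F_L$ for which
$r+s$ is largest.  By Proposition \ref{this}, they are recorded by
$\phi(H)$, up to a power of $t$.  By Proposition \ref{this} and
(\ref{vanish}), they are also recorded by $\psi(G)$, up to a power of $t$.
Hence $\phi(H)$ has a gap.

Since $H_-$ is planar, $T(H_-;0,t)=T(H_-^*;t,0)$ for a dual graph
$H_-^*$.  Thus $\phi(H)$ is a product of two polynomials as in
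(\ref{tutte}), say with Betti numbers $\beta_1,\beta_2\geq0$.  The
coefficient just below its leading term is $\beta_1+\beta_2$.  If this is
zero, then both factors are monomials.  So $\phi(H)$ has no gap, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
Let $G^0=G-e$, and let $c_0$ be its number of edges.  By the hypotheses on
$e$, the graph $G/e$ and all the graphs $G^p$ with $p\geq0$ are almost
alternating.

For $p\geq1$, apply (\ref{skein}) to one of the $p+1$ parallel edges of
$G^{p+1}$.  After its sign is changed, it cancels with a neighbor and
leaves $G^{p-1}$.  Deleting it leaves $G^p$.  Contracting it leaves $G/e$
with $p$ negative kinks.  Therefore,
\begin{equation}\label{rec}
\Lambda_{G^{p+1}}+\Lambda_{G^{p-1}}=z\,\Lambda_{G^p}+z\,a^{-p}\Lambda_{G/e}.
\end{equation}
Taking the diagonal $k=c_0+p-1$ of (\ref{rec}), we obtain
$$\psi(G^{p+1})+\phi(G^{p-1})=\psi(G^p)+t^{-p}\,[\Lambda_{G/e}]_{c_0+2p-2}.$$
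By (\ref{vanish}), $\phi(G^{p-1})=0$.  The graph $G/e$ has $c_0$ edges, so
the last term vanishes by (\ref{vanish}) if $p=1$, and by Proposition
\ref{this} if $p>1$.  Hence $\psi(G^{p+1})=\psi(G^p)$.  The last statement
now follows from Lemma \ref{Atest}.
\end{proof}

We will also need a test for $B$--adequacy.  Let $P_L(v,z)$ be the HOMFLY
polynomial, with $v^{-1}P_+-vP_-=zP_0$ and value $1$ on the unknot.  Write
$\deg_v$ and $\deg_z$ for highest exponents.  Morton \cite{Morton} proved
that if $L$ has a diagram with $c$ crossings, writhe $w$ and $n$ Seifert
circles, then
\begin{equation}\label{morton}
\deg_vP_L\leq w+n-1,\qquad \deg_zP_L\leq c-n+1.
\end{equation}

\begin{lemma}\label{Btest}
Let $D$ be a diagram of an oriented non-split link $L$, for which both
inequalities in {\rm (\ref{morton})} are equalities.  If $D$ is not
$B$--adequate, then $L$ is not $B$--adequate.
\end{lemma}
\begin{proof}
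Let $d$ be the largest value of $s-r$ among the terms $a^rz^s$ of $F_L$.
Let $D'$ be any diagram of $L$, and let $c_+(D')$ be its number of
positive crossings, so that $c(D')+w(D')=2c_+(D')$.  By Proposition
\ref{this} for the mirror image, $d\leq 2c_+(D')$, with equality if and
only if $D'$ is $B$--adequate.  In particular, $d<2c_+(D)$.  Adding the
two inequalities (\ref{morton}) for $D'$ gives
$$2c_+(D')\geq\deg_vP_L+\deg_zP_L=2c_+(D)>d.$$
Therefore, $D'$ is not $B$--adequate.
\end{proof}

\section{Twisted pretzel links}
For $m\geq0$, let $\Theta_m$ be the plane graph in which two vertices
$x,y$ are joined by a negative edge $f$ and by $m$ internally disjoint
paths, each made of three positive edges.  Then $D(\Theta_m)$ is the
pretzel diagram $(3,\ldots,3,-1)$.  Given an integer $p_e\geq1$ for each
of the $3m$ positive edges $e$, let $\Theta_m(\mathbf p)$ be obtained by
replacing each $e$ with $p_e$ adjacent parallel positive edges.  Let
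$L_m(\mathbf p)$ be the corresponding link.  See Figure \ref{fig}.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\foreach \h in {-1,0,1}{
  \draw (0,0) -- (2,\h) -- (4,\h) -- (6,0);
  \fill (2,\h) circle (2pt);
  \fill (4,\h) circle (2pt);
  \node[fill=white,inner sep=1pt] at (1,0.5*\h) {\small $3$};
  \node[fill=white,inner sep=1pt] at (3,\h) {\small $2$};
  \node[fill=white,inner sep=1pt] at (5,0.5*\h) {\small $3$};
}
\draw[dashed] (0,0) .. controls (0.5,2.3) and (5.5,2.3) .. (6,0);
\node at (3,2.05) {$f$};
\fill (0,0) circle (2pt) node[left] {$x$};
\fill (6,0) circle (2pt) node[right] {$y$};
\end{tikzpicture}
\end{center}
\caption{The graph $\Theta_3$, with its negative edge dashed.  For the
multiplicities $p_e$ shown, $L_3(\mathbf p)$ is an inadequate knot.}
\label{fig}
\end{figure}

The graph $\Theta_m(\mathbf p)$ is bipartite.  We orient its diagram so
that the shaded regions form the Seifert surface.  Then the Seifert
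circles are the vertices, and each crossing has the sign of its edge.
Thus,
$$c=1+\sum_e p_e,\qquad w=c-2,\qquad n=2m+2.$$

\begin{prop}\label{gap}
For $m\geq3$, the polynomial $\psi(\Theta_m)$ has a gap.
\end{prop}
\begin{proof}
Let $\psi_j=\psi(\Theta_j)$ and $\theta_j=T(\Theta_j-f;t,0)$.  In
$\Theta_1$, the edge $f$ cancels with a neighbor and leaves two parallel
positive edges.  So $\psi_1=t$ by Proposition \ref{this}.

Fix $j\geq2$, and consider a path of $\Theta_j$ that bounds a face with
$f$.  Let $H_\ell$ be obtained by shortening this path to length $\ell$.
Thus $H_3=\Theta_j$, and in $H_0$ the vertices $x$ and $y$ are identified.
For $\ell=1,2$, apply (\ref{skein}) to an edge of this path in
$H_{\ell+1}$.  Changing its sign gives $H_{\ell-1}$, contracting it gives
$H_\ell$, and deleting it gives $\Theta_{j-1}$ with $\ell$ positive kinks.
Hence
$$\Lambda_{H_{\ell+1}}+\Lambda_{H_{\ell-1}}
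=z\,\Lambda_{H_\ell}+z\,a^{\ell}\Lambda_{\Theta_{j-1}}.$$
Taking the diagonal $k=c(H_{\ell+1})-2$, we obtain
\begin{equation}\label{path}
\psi(H_{\ell+1})+\phi(H_{\ell-1})=\psi(H_\ell)+t^\ell\,\psi_{j-1}.
\end{equation}
By (\ref{vanish}), $\phi(H_1)=0$.  In $H_1$, the shortened path cancels
with $f$ and leaves $\Theta_{j-1}-f$, so $\psi(H_1)=\theta_{j-1}$.  The
graph $H_0$ consists of a negative loop and $j-1$ positive triangles with
a common vertex, so $\phi(H_0)=t\,(t^2+t)^{j-1}$ by Proposition
\ref{this}.  Adding the two cases of (\ref{path}),
\begin{equation}\label{psi}
\psi_j=\theta_{j-1}+(t^2+t)\,\psi_{j-1}-t\,(t^2+t)^{j-1}.
\end{equation}
For example, $\theta_1=t^3$ and $\theta_2=t^5+t^4+t^3+t^2+t$, so
$$\psi_2=t^3,\qquad \psi_3=t^5+t^2+t.$$

We claim that $\psi_j$ is a polynomial divisible by $t$, with leading term
$t^{2j-1}$ and with no term in $t^{2j-2}$.  This holds for $j=1$, and we
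proceed by induction.  Divisibility by $t$ follows from (\ref{psi}).  By
(\ref{tutte}) and the induction hypothesis, the three polynomials on the
right of (\ref{psi}) begin with
$$t^{2j-1}+(j-2)\,t^{2j-2},\qquad t^{2j-1}+t^{2j-2},\qquad
t^{2j-1}+(j-1)\,t^{2j-2}.$$
The third is subtracted from the sum of the first two, which proves the
claim.

Finally, let $m\geq3$.  For $j=m$, the last two terms of (\ref{psi}) are
divisible by $t^2$.  The coefficient of $t$ in $\theta_{m-1}$ is the beta
invariant of $\Theta_{m-1}-f$, which is positive because this graph is
$2$--connected \cite{Crapo}.  So $\psi_m$ has at least two terms, and
hence has a gap.
\end{proof}

\begin{prop}\label{homfly}
Let $m\geq1$ and $L=L_m(\mathbf p)$.  If all $p_e\geq2$, then
$$\deg_vP_L=w+n-1,\qquad \deg_zP_L=c-n+1.$$
Moreover, the Conway polynomial $P_L(1,z)$ is non-zero, so $L$ is
non-split.
\end{prop}
\begin{proof}
For a signed bipartite plane graph $H$, orient $D(H)$ as above, and let
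$h(H)=v^{-w(H)}P_{D(H)}$.  If $H$ has $n(H)$ vertices and $c(H)$ edges,
then by (\ref{morton}),
\begin{equation}\label{hbound}
\deg_vh(H)\leq n(H)-1,\qquad \deg_zh(H)\leq c(H)-n(H)+1.
\end{equation}
The second Reidemeister move preserves $h$, and a positive pendant edge
multiplies it by $v^{-1}$.  If $e$ is positive and $H'$ is $H$ with the
sign of $e$ changed, then
\begin{equation}\label{hskein}
h(H)=h(H')+z\,h(H-e).
\end{equation}

Define $g_0=0$, $g_1=1$ and $g_p=z\,g_{p-1}+g_{p-2}$.  For $p\geq1$, the
polynomial $g_p(z)$ is monic of degree $p-1$.  If $H^p$ has $p$ adjacent
parallel positive edges in place of $e$, then (\ref{hskein}) gives
$h(H^p)=h(H^{p-2})+z\,h(H^{p-1})$ for $p\geq2$.  Hence
$h(H^p)=g_p\,h(H)+g_{p-1}\,h(H-e)$.  Applying this to every positive edge
of $\Theta_m$,
\begin{equation}\label{expand}
h(\Theta_m(\mathbf p))=\sum_S\ \prod_{e\in S}g_{p_e}\prod_{e\notin S}g_{p_e-1}\cdot h(H_S).
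\end{equation}
Here, $S$ runs over all sets of positive edges of $\Theta_m$, the products
are over positive edges, and $H_S$ is the spanning subgraph with edge set
$S\cup\{f\}$.

We first consider the degree in $v$.  We claim that $\deg_vh(H_S)\leq n-3$
if $S\neq\emptyset$.  If $H_S$ has a positive pendant edge, we remove it
together with its end vertex, and (\ref{hbound}) gives
$\deg_vh(H_S)\leq-1+(n-2)$.  Otherwise, $S$ contains one of the $m$ paths,
and we apply (\ref{hskein}) to the middle edge of this path.  After the
sign change, the second Reidemeister move gives a graph with $n-2$
vertices.  After the deletion, there is a positive pendant edge.  So both
terms have degree at most $n-3$, which proves the claim.

The diagram of $H_\emptyset$ is an unlink with $n-1$ components and writhe
$-1$.  Thus $h(H_\emptyset)=v\,\big((v^{-1}-v)/z\big)^{n-2}$, and the
coefficient of $v^{n-1}$ in (\ref{expand}) is
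$$(-z)^{2-n}\prod_e g_{p_e-1}.$$
This is non-zero because all $p_e\geq2$.  Therefore, $\deg_vP_L=w+n-1$.

We now consider the degree in $z$.  By (\ref{hbound}), the term of
(\ref{expand}) indexed by $S$ has degree at most
$$\sum_e(p_e-1)-(3m-|S|)+(|S|+2-n)=(c-n+1)-2\,(3m-|S|).$$
So only the term with $H_S=\Theta_m$ contributes to $z^{c-n+1}$.  Since
$c-n+1=\sum_e(p_e-1)+m$, its contribution is the coefficient of $z^m$ in
$h(\Theta_m)$.

Set $v=1$.  For $j\geq1$, apply (\ref{hskein}) to the middle edge of a
path of $\Theta_j$ that bounds a face with $f$.  After the sign change,
the path shortens to a single edge, which cancels with $f$.  After the
deletion, the rest of the path consists of kinks.  Hence, at $v=1$,
$$h(\Theta_j)=h(\Theta_{j-1}-f)+z\,h(\Theta_{j-1}).$$
By (\ref{hbound}), the first term on the right has degree at most $j-2$.
Since $h(\Theta_0)=1$ at $v=1$, it follows by induction that the
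coefficient of $z^j$ in $h(\Theta_j)$ is $1$.  Thus $P_L(1,z)$ is monic of
degree $c-n+1$, and $\deg_zP_L=c-n+1$ by (\ref{morton}).
\end{proof}

\begin{theorem}\label{main}
If $m\geq3$ and all $p_e\geq2$, then $L_m(\mathbf p)$ is inadequate and
almost alternating, and has Turaev genus one.
\end{theorem}
\begin{proof}
By Proposition \ref{homfly}, $L=L_m(\mathbf p)$ is non-split.  Applying
Theorem \ref{twist} to the positive edges of $\Theta_m$ one at a time, we
get $\psi(\Theta_m(\mathbf p))=\psi(\Theta_m)$.  This polynomial has a gap
by Proposition \ref{gap}, so $L$ is not $A$--adequate.

Since $f$ is not a bridge, $D(\Theta_m(\mathbf p))$ is not $B$--adequate.
By Proposition \ref{homfly} and Lemma \ref{Btest}, $L$ is not
$B$--adequate.

Alternating links are semi-adequate, so $L$ is not alternating.  Changing
the crossing at $f$ makes its diagram alternating.  Hence $L$ is almost
alternating, and so has Turaev genus one \cite{AK}.
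\end{proof}

\begin{remark}
The diagrams in Theorem \ref{main} are both $A$--almost alternating and
$B$--almost alternating in the sense of \cite{DL2}.  Indeed, once $f$ is
removed, $x$ and $y$ are at distance three and cannot be separated by
fewer than three edges.  By \cite{DL2}, the Khovanov homology of these
inadequate links is $\mathbb Z$ in both extreme quantum gradings, just as
for an adequate link.
\end{remark}

\section{Inadequate almost alternating knots}
The parities of the twist regions control the number of components, and
they play no role in Theorem \ref{main}.

\begin{theorem}\label{knots}\
\begin{enumerate}
\item For every $\mu\geq1$, there are infinitely many inadequate almost
alternating links with $\mu$ components.
\item There are infinitely many inadequate almost alternating hyperbolic
knots.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $m\geq3$ with $2m+1\geq\mu$.  Among the $2m$ positive edges of
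$\Theta_m$ that meet $x$ or $y$, choose a set $S$ of $2m+1-\mu$ edges.
Take all $p_e\geq2$, with $p_e$ odd exactly when $e\in S$.  Removing a
full twist does not change the number of components, so $L_m(\mathbf p)$
has as many components as the link of $H_S$.  The graph $H_S$ is a forest
with $\mu$ components, so its link is the $\mu$--component unlink.  By
Proposition \ref{homfly}, $\deg_zP$ is unbounded as the $p_e$ grow, so
this construction gives infinitely many links.  Part (1) now follows from
Theorem \ref{main}.

For part (2), let $K=L_m(\mathbf p)$ be one of these links with $\mu=1$.
We first show that $K$ is prime.  Each of the $m$ twisted paths is a
Montesinos tangle.  Its branched double cover is Seifert fibered over the
disk, with three exceptional fibers whose orders are the three
multiplicities on the path.  The complement of these $m$ tangles contains
only the crossing $f$, and it lifts to the product of a circle and an
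$m$--holed sphere.  All these pieces are irreducible with incompressible
boundary, so the branched double cover of $K$ is irreducible.  The branched
double cover of a non-trivial knot is never $S^3$ \cite{Wald}, so $K$ is
prime.

A prime almost alternating knot is hyperbolic or a torus knot
\cite{Adams}.  Torus knots have positive or negative diagrams, which are
$A$--adequate or $B$--adequate.  Therefore, $K$ is hyperbolic.
\end{proof}

The first example is shown in Figure \ref{fig}.  Its diagram has $c=25$,
$w=23$ and $n=8$.  The two obstructions are $\psi=t^5+t^2+t$ and
$\deg_vP+\deg_zP=30+18=2\cdot24$.  Since they depend only on the Kauffman
and HOMFLY polynomials, every mutant of this knot is inadequate as well.

\begin{thebibliography}{99}

\bibitem{AK}
T.~Abe and K.~Kishimoto, \emph{The dealternating number and the
alternation number of a closed 3-braid}, J. Knot Theory Ramifications
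\textbf{19} (2010), 1157--1181.

\bibitem{Adams}
C.~Adams, J.~Brock, J.~Bugbee, T.~Comar, K.~Faigin, A.~Huston, A.~Joseph,
and D.~Pesikoff, \emph{Almost alternating links}, Topology Appl.
\textbf{46} (1992), 151--165.

\bibitem{Buchanan}
L.~Buchanan, \emph{A new condition on the Jones polynomial of a fibered
positive link}, J. Knot Theory Ramifications (2023).

\bibitem{CK}
A.~Champanerkar and I.~Kofman, \emph{Twisting quasi-alternating links},
Proc. Amer. Math. Soc. \textbf{137} (2009), 2451--2458.

\bibitem{Crapo}
H.~Crapo, \emph{A higher invariant for matroids}, J. Combinatorial Theory
\textbf{2} (1967), 406--417.

\bibitem{DL1}
O.~Dasbach and A.~Lowrance, \emph{Invariants for Turaev genus one links},
Comm. Anal. Geom. \textbf{26} (2018) (arXiv:1604.03501).

\bibitem{DL2}
O.~Dasbach and A.~Lowrance, \emph{Extremal Khovanov homology of Turaev
genus one links}, Fund. Math. \textbf{250} (2020) (arXiv:1812.11387).

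\bibitem{Kim}
S.~Kim, \emph{Link diagrams with low Turaev genus}, Proc. Amer. Math. Soc.
\textbf{146} (2018), 875--890.

\bibitem{LT}
W.~B.~R. Lickorish and M.~Thistlethwaite, \emph{Some links with
non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv.
\textbf{63} (1988), 527--539.

\bibitem{LS}
A.~Lowrance and D.~Spyropoulos, \emph{The Jones polynomial of an almost
alternating link}, New York J. Math. \textbf{23} (2017)
(arXiv:1707.05443).

\bibitem{Morton}
H.~R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc.
Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem{MP}
K.~Murasugi and J.~Przytycki, \emph{An index of a graph with applications
to knot theory}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~508.

\bibitem{St1}
A.~Stoimenow, \emph{On polynomials and surfaces of variously positive
links}, J. Eur. Math. Soc. \textbf{7} (2005), 477--509.

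\bibitem{St2}
A.~Stoimenow, \emph{Coefficients and non-triviality of the Jones
polynomial}, J. Reine Angew. Math. \textbf{657} (2011), 1--55.

\bibitem{Th1}
M.~Thistlethwaite, \emph{Kauffman's polynomial and alternating links},
Topology \textbf{27} (1988), 311--318.

\bibitem{Th2}
M.~Thistlethwaite, \emph{On the Kauffman polynomial of an adequate link},
Invent. Math. \textbf{93} (1988), 285--296.

\bibitem{Wald}
F.~Waldhausen, \emph{\"Uber Involutionen der 3-Sph\"are}, Topology
\textbf{8} (1969), 81--91.

\end{thebibliography}
\end{document}
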